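\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
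\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\title{A derived Feigin-Frenkel theorem with $n$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simple Lie algebra and $\Ut$ the completed enveloping algebra of its affine algebra with $n$ moving singularities. We compute the derived center of $\Ut$, at any level and over any commutative $\C$-algebra. The cohomology of the loop group with coefficients in $\Ut$ is that of the de Rham complex of the space of $^L\g$-Opers on the $n$-pointed disk, with the differential multiplied by the distance from the critical level. The cohomology of the loop algebra with coefficients in $\Ut$ is its cohomology with trivial coefficients in the same complex. At the critical level the first one is canonically the algebra of differential forms on Opers, compatibly with factorization. Degree zero is the known Feigin-Frenkel theorem with $n$ singularities.
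\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is a theorem of Casarin \cite{C}, which generalizes the case $\g=\mathfrak{sl}_2$, $n=2$ of \cite{FLMM}. For any simple $\g$ and any $n$ it matches
\begin{enumerate}
\item central elements, at the critical level, for the affine algebra with $n$ singularities;
\item functions of an $^L\g$-Oper with poles at the same $n$ points.
\end{enumerate}
A center is the degree zero part of a cohomology ring, the derived center. We compute this cohomology in every degree, at every level and over every base ring.

\subsection{Main objects and results}

Let $\g$ be a simple complex Lie algebra, $G$ the simply connected group with Lie algebra $\g$, and $\kappa_0$ the Killing form. Denote by $d_1,\dots,d_\ell\geq 2$ the degrees of the basic invariants of $\g$. Fix a commutative $\C$-algebra $A$, not necessarily noetherian or reduced, and elements $a_1,\dots,a_n,\hbar\in A$. Put
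\[
\varphi=\prod_j(t-a_j),\qquad R=\varprojlim_N A[t]/(\varphi^N),\qquad K=R[\varphi^{-1}],\qquad \kappa=\big(\hbar-\tfrac12\big)\kappa_0 .
\]
The critical level is $\hbar=0$. Write $\partial=\partial_t$, and $\int f\in A$ for the sum of the residues of $f\,dt$ at the points $a_j$. The Lie algebra $\g_K=\g\otimes K$ has a central extension $\g_K\oplus A\mathbf 1$ with cocycle $\int\kappa(\partial\xi,\eta)$. Let $U'$ be its enveloping algebra over $A$ modulo $\mathbf 1=1$. With $\g_R=\g\otimes R$, set
\[
V_N=U'/U'(\varphi^N\g_R)\quad (N\geq1),\qquad \Ut=\varprojlim_N V_N .
\]
Let $\Op$ be the ind-scheme over $A$ of $^L\g$-Opers on $\Spec K$, and let $(\Omega^\bullet,d)$ be its completed de Rham complex relative to $A$. Thus $\Omega^0=A[\Op]$.

\begin{thm}[Casarin \cite{C}]\label{known}
For $A=\C[[a_1,\dots,a_n]]$ and $\hbar=0$, the center of $\Ut$ is isomorphic to $A[\Op]$. The isomorphism respects the action of $\Der K$ and factorization.
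\end{thm}

Casarin and Maffei \cite{CM} have since given a coordinate free version of this theorem over any smooth curve.

There are two natural ways to derive the center, according to whether one views it as the invariants of the loop algebra or of the loop group $LG$. The continuous Chevalley complex $C^\bullet(\g_K,\Ut)$ is the continuous form of the usual complex computing the Hochschild cohomology of an enveloping algebra. The complex $C^\bullet(LG,\Ut)$ of algebraic group cochains derives the Harish-Chandra center $\Ut^{LG}$. Both are defined in Section \ref{cochains}, and we compute both.

\begin{thm}\label{main}
For every $\g$, $n$, $A$, $a_1,\dots,a_n$ and $\hbar$ there are quasi-isomorphisms
\[
\Phi:(\Omega^\bullet,\hbar d)\longrightarrow C^\bullet(LG,\Ut),\qquad
\Psi:C^\bullet\big(\g_K,(\Omega^\bullet,\hbar d)\big)\longrightarrow C^\bullet(\g_K,\Ut),
\]
where $\g_K$ acts trivially on $\Omega^\bullet$.
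\end{thm}

For $\hbar=0$, deforming the level to $\hbar=\epsilon$ over $A[\epsilon]/(\epsilon^2)$ gives a connecting homomorphism $\beta:H^q(LG,\Ut)\to H^{q+1}(LG,\Ut)$.

\begin{thm}\label{critical}
Let $\hbar=0$. There is a canonical isomorphism of graded topological algebras
\[
\Omega^\bullet(\Op)\simeq H^\bullet(LG,\Ut).
\]
It is the only one that extends the map of Theorem \ref{known}, defined over $A$, and takes $d$ to $\beta$. It is $\Der K$-equivariant and compatible with base change and factorization.
\end{thm}

It also globalizes to any smooth curve (Corollary \ref{curve}). Here are some concrete consequences.

\begin{corollary}\label{consequences}
\begin{enumerate}
\item For any $\hbar$, the map $\Phi$ identifies $\{F\in A[\Op]:\hbar\,dF=0\}$ with the center of $\Ut$.
\item If $\hbar$ is invertible, then $H^\bullet(LG,\Ut)=A$ and $H^\bullet(\g_K,\Ut)=H^\bullet(\g_K,A)$.
\item Continuous $A$-linear derivations of $\Ut$ modulo inner ones form the module $H^1(\Omega^\bullet,\hbar d)$. This is $\Omega^1(\Op)$ for $\hbar=0$, and it vanishes for $\hbar$ invertible.
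\item For $A=\C$, $n=1$ and $\hbar=0$ we have $H^\bullet(\g((t)),\Ut)\simeq T^\bullet\otimes\Omega^\bullet(\Op)$ as graded algebras. Here $T^\bullet$ is free graded commutative on generators of degrees $2d_i-2$ and $2d_i-1$, for $1\leq i\leq \ell$.
\end{enumerate}
\end{corollary}

The closest earlier results in positive degree concern one fixed point over $\C$. Frenkel and Teleman \cite{FT} proved that the self-extensions of the critical vacuum module are the differential forms on Opers over the unpunctured disk. They showed that varying the level produces the de Rham differential, and they treated Verma modules as well. Their input, and ours, is the theorem of Fishel, Grojnowski and Teleman \cite{FGT}.

As recorded in \cite{FT}, Feigin \cite{Fe} announced that the cohomology of the critical affine algebra with coefficients in its completed enveloping algebra is the algebra of forms on Opers over the punctured disk. We know of no published proof. For one point, Theorem \ref{critical} and Corollary \ref{consequences}(4) prove two precise forms of that announcement. A factor like $T^\bullet$ also occurs in the results of \cite{FGT} for affine curves, which rest on \cite{Te}.

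\subsection{Outline of the proof}

We work first over the universal ring $\C[a_1,\dots,a_n,\hbar]$, with inverse systems in place of their limits. This makes the final base change to $A$ harmless.

Section 3 is geometric. We prove a Borel-Weil-Bott theorem at level zero on the Grassmannian with $n$ singularities. It reduces the cohomology of $LG$ to that of the jet group $JG$. It also gives a K\"unneth formula which allows us to twist $\Ut$ by any finite $JG$-module.

In Section 4 we lift the Feigin-Frenkel generators to arbitrary level. Their coboundaries are divisible by $\hbar$, and the quotients represent one-forms; this idea comes from \cite{FT}. The lifts do not commute. In Section 5 we find an order in which to multiply them that is compatible with all the quotients $V_N$ at once. This defines $\Phi$, and the theorem of \cite{FGT}, applied on each fiber, shows that it is a quasi-isomorphism. The K\"unneth formula and the Hochschild-Serre filtration then give $\Psi$. Sections 6 and 7 treat products and factorization at the critical level.

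\subsection{On the scope of the results}

\begin{itemize}
\item Characteristic zero is used throughout. For the Harish-Chandra center in positive characteristic see \cite{DL}.
\item The chain maps $\Phi$ and $\Psi$ depend on choices, and we do not claim that they are multiplicative on cochains. We do not study the Gerstenhaber bracket.
\item Theorem \ref{main} reduces $H^\bullet(\g_K,\Ut)$ to cohomology with trivial coefficients. We make the latter explicit only for one point.
\end{itemize}

\section{Algebraic preliminaries}

\subsection{Rings, modules and loop groups}

The elements $t^j\varphi^k$, with $0\leq j<n$ and $k\in\Z$, form a topological basis of $K$. Those with $k<0$ span a complement $K^-$ of $R$. The pairing $\int fh$ identifies $K/\varphi^kR$ with the continuous dual $(\varphi^{-k}R)^\vee$; see \cite[\S2]{C}. For an $A$-algebra $B$ we write $B(R)$, $B(K)$ and $\Ut_B$ for the objects built over $B$. If $B$ is a field, then $B(K)=\prod_b B((t-b))$, where $b$ runs over the distinct images of the $a_j$.

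By the PBW theorem $\gr V_N=\Sym_A(\g_K/\varphi^N\g_R)$, the algebra of polynomial functions on $\varphi^{-N}\g_R^*$, where $\g_R^*=\g^*\otimes R$. So $V_N$ is free over $A$ and its formation commutes with base change. Let $U_N$ be the kernel of $\Ut\to V_N$, a left ideal. An element of $\Ut$ has \emph{order} at most $p$ if its image in every $V_N$ lies in the $p$-th PBW step. Under products, orders add and symbols multiply.

The groups $LG(B)=G(B(K))$ and $JG(B)=G(B(R))$ are an ind-affine ind-scheme and a flat affine group scheme over $A$. An element $g\in LG(B)$ acts on the central extension by
\[
\eta\mapsto \mathrm{Ad}_g\eta+\mathbf 1\int\kappa(g^{-1}\partial g,\eta),
\]
and hence on $\Ut_B$. There is a constant $c$, depending only on the order of the poles of $g$, such that $gU_{N+c}\subset U_N$ for all $N$. For $g\in JG(B)$ we can take $c=0$. Thus $V_N$ is a $JG$-module, by which we always mean an $\cO(JG)$-comodule. The induced action of $\g_R$ on $V_N$ is the adjoint one.

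\subsection{Towers}

\begin{notation}
From here to the end of Section \ref{loopalgebra} the base ring is $A_0=\C[a_1,\dots,a_n,\hbar]$, except where we pass to a field. Complexes are bounded below.
\end{notation}

A \emph{tower} is a countable inverse system of modules, regarded as a pro-object. Towers form an abelian category, with the termwise tensor product. A tower is zero when every term receives a vanishing transition map. We call a tower \emph{flat} if its terms are flat, and \emph{strict} if its transition maps are surjective. Morphisms of strict towers are the same as continuous maps between their limits, so they can be given by formulas on elements. We put $\bU=\{V_N\}_N$.

\begin{lemma}\label{towers}
\begin{enumerate}
\item A complex of flat modules is acyclic if its fibers at all primes of $A_0$ are acyclic.
\item An acyclic complex of flat towers remains acyclic after tensoring with any tower.
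\item The limit of an acyclic complex of strict towers is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call the complex $C$. We show that $C/IC$ is acyclic by noetherian induction on the ideal $I$. If $I$ is not prime, $A_0/I$ is filtered by modules $A_0/\mathfrak p$ with $\mathfrak p\supsetneq I$. If $I$ is prime, the induction hypothesis shows that nonzero elements of $A_0/I$ act invertibly on the cohomology of $C/IC$. This cohomology is then that of the fiber at $I$.

(2) Let $Z^q$ be the tower of cocycles. The sequences $0\to Z^q\to C^q\to Z^{q+1}\to0$ give $\Tor_j(Z^q,\bM)\simeq\Tor_{j+1}(Z^{q+1},\bM)$ for $j\geq1$. Since $A_0$ has finite global dimension, all these towers vanish.

(3) The tower $Z^q$ is a quotient of $C^{q-1}$, so it is Mittag-Leffler. The same short exact sequences therefore stay exact in the limit.
\end{proof}

We shall apply the lemma to cones. In particular, a quasi-isomorphism between complexes of flat towers remains one after tensoring with any complex of towers.

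\subsection{Cochains}\label{cochains}

The definitions of this section make sense over any $A$.

\begin{defi}
Let $\Gamma$ be $LG$ or $JG$. Then $C^q(\Gamma,\Ut)$ consists of the maps $\Gamma(B)^q\to\Ut_B$, natural in $B$, which vanish when one argument is $1$. It carries the usual differential $\delta$ and the cup product
\[
(u\cup v)(g_1,\dots,g_{p+q})=u(g_1,\dots,g_p)\cdot(g_1\cdots g_p)v(g_{p+1},\dots,g_{p+q}).
\]
\end{defi}

Write $LG=\varinjlim X_m$ with $X_m$ affine. Let $\bO=\{\cO(X_m)\}_m$, and let $\bar\bO$ be the tower of functions vanishing at $1$. Then $C^q(LG,\Ut)$ is the limit of the tower $C^q(LG,\bU)=\bar\bO^{\otimes q}\otimes\bU$. The same formula defines $C^\bullet(\Gamma,\bM)$ for any module or tower $\bM$ with an action of $\Gamma$.

\begin{defi}
For a tower $\bM$ with an action of $\g_K$, put
\[
C^q(\g_K,\bM)=\{\Lambda^q(\varphi^{-m}\g_R)^\vee\}_m\otimes\bM ,
\]
with the Chevalley differential. If $\bM$ is strict with limit $M$, the limit $C^q(\g_K,M)$ consists of the alternating multilinear maps $\g_K^q\to M$ that are continuous on each $(\varphi^{-m}\g_R)^q$. Similarly, $C^q(\g_R,\bM)=\Lambda^q\g_R^\vee\otimes\bM$.
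\end{defi}

There is the usual differentiation map $\D$ from cochains of $LG$ or $JG$ to cochains of $\g_K$ or $\g_R$. By definition $\D u(\xi_1,\dots,\xi_q)$ is the antisymmetrization of the coefficient of $\epsilon_1\cdots\epsilon_q$ in $u(1+\epsilon_1\xi_1,\dots,1+\epsilon_q\xi_q)$, where $\epsilon_s^2=0$. It commutes with differentials and cup products.

\subsection{Cohomology of the jet group}

Let $P_1,\dots,P_\ell$ be homogeneous free generators of $\C[\g^*]^G$, of degrees $d_i$. For $f\in K$ define cocycles of $\g_R$ of degrees $0$ and $1$, with values in functions of $x\in\varphi^{-N}\g_R^*$, by
\begin{equation}\label{cocycles}
P_i(f)=\int fP_i(x),\qquad P_i'(f)(\xi)=\int f\,\big\langle dP_i|_x,\kappa_0(\partial\xi,\cdot)\big\rangle .
\end{equation}

\begin{thm}[{\cite[Theorem B]{FGT}, in the form recalled in \cite{FT}}]\label{fgt}
Let $R=k[[t]]$ and $K=k((t))$, with $k\supset\C$ a field. The relative cohomology $H^\bullet(\g_R,\g;\Sym(\g_K/\g_R))$ is the free graded commutative algebra on the classes $P_i(t^{-r})$ and $P_i'(t^{-r})$, for $1\leq i\leq\ell$ and $r\geq1$.
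\end{thm}

In polynomial degree zero this says that $H^\bullet(\g_R,\g;k)=k$.

Over a field, $JG$ is the semidirect product of $G^r$ and a pro-unipotent group, where $r$ is the number of distinct $a_j$. For every $JG$-module $W$ the classical results of \cite{Ho,HS} then give
\begin{equation}\label{vanest}
\D:H^\bullet(JG,W)\xrightarrow{\ \sim\ }H^\bullet(\g_R,\g^r;W),\qquad
H^\bullet(\g_R,W)=H^\bullet(\g^r)\otimes H^\bullet(\g_R,\g^r;W).
\end{equation}

\begin{lemma}\label{jets}
Over $A_0$ the following hold.
\begin{enumerate}
\item The map $F\to C^\bullet(JG,F)$ is a quasi-isomorphism for every trivial module $F$.
\item If $W$ is a $JG$-module flat over $A_0$, then $\alpha\otimes u\mapsto\alpha\wedge\D u$ is a quasi-isomorphism
\[
C^\bullet(\g_R,A_0)\otimes C^\bullet(JG,W)\to C^\bullet(\g_R,W).
\]
\item In any $JG$-module, a vector killed by $\g_R$ is invariant.
\end{enumerate}
\end{lemma}

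\begin{proof}
Part (2), and part (1) for $F=A_0$, hold on each fiber by Theorem \ref{fgt} and \eqref{vanest}. They follow from Lemma \ref{towers}(1), and then (1) follows in general from Lemma \ref{towers}(2). For (3), apply (2) to the regular representation and tensor with the module underlying $W$. In degree zero we get $(\cO(JG)\otimes W)^{\g_R}=W$. So the orbit map of a vector killed by $\g_R$ is constant.
\end{proof}

\section{The Grassmannian with \texorpdfstring{$n$}{n} singularities}

\subsection{Schubert varieties}

The quotient $\Gr=LG/JG$ is the Beilinson-Drinfeld Grassmannian. It is ind-projective over $A_0$, and $LG\to\Gr$ is a $JG$-torsor \cite{BD,Zhu}. The next lemma is known; see \cite{DFF} and \cite[\S4.3]{Zhao}. We recall a proof, whose second half uses the method of Artinian points (compare \cite[\S8]{HLR}).

\begin{lemma}\label{schubert}
We have $\Gr=\varinjlim Y_m$, where the $Y_m$ are closed $JG$-stable subschemes, projective and flat over $A_0$, with $R\Gamma(Y_m,\cO)=A_0$.
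\end{lemma}

\begin{proof}
Let $\lambda$ be the sum of the positive coroots. Let $\tilde Y_m$ classify chains of $n$ modifications of the trivial $G$-bundle, the $j$-th one at $a_j$ and bounded by $m\lambda$. It is an iterated fibration in Schubert varieties, hence projective and flat. Let $\pi:\tilde Y_m\to\Gr$ be the convolution map.

On a geometric fiber, $\pi$ is birational onto a product $Y$ of Schubert varieties. Schubert varieties have rational singularities and no higher cohomology of $\cO$ \cite[Chapter VIII]{Ku}. So on this fiber $R\pi_*\cO=\cO_Y$, and $R\Gamma(Y,\cO)$ is the ground field. By base change and Nakayama's lemma, $R\pi_*\cO$ is the structure sheaf of a closed subscheme $Y_m\subset\Gr$, flat over $A_0$ and with the fibers $Y$. Hence $R\Gamma(Y_m,\cO)=A_0$. The $Y_m$ are $JG$-stable and increasing, and they contain all field valued points of $\Gr$.

It remains to see that any closed subscheme $Z\subset\Gr$ of finite type lies in some $Y_m$. By primary decomposition, finitely many Artinian local schemes are schematically dense in $Z$. So it suffices to treat a point of $\Gr(B)$ with $B$ Artinian local. After a faithfully flat extension it lifts to $g\in G(B(K))$.

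The ring $B(K)$ is a finite product of local rings and $G$ is simply connected. Hence $g$ is a product of root elements $x_{\alpha_1}(f_1)\cdots x_{\alpha_r}(f_r)$ \cite{Abe}, say with all $f_s\in\varphi^{-p}B(R)$. The tuples $(f_s)$ with this bound on poles form an infinite dimensional affine space over $A_0$. This is an integral affine scheme mapping to $\Gr$. Its generic point lands in some $Y_m$, so all of it does.
\end{proof}

From now on $X_m$ is the preimage of $Y_m$ in $LG$. Thus $\bO$ is strict and flat.

\begin{corollary}\label{kempf}
The inclusion of constants is a quasi-isomorphism $A_0\to C^\bullet(JG,\bO)$, for the action by right translations and for the action by left translations. So is $A_0\to C^\bullet(LG,\bO)$, for left translations.
\end{corollary}

\begin{proof}
For right translations, $C^\bullet(JG,\cO(X_m))$ is the normalized \v Cech complex of the faithfully flat cover $X_m\to Y_m$. All the fiber products $X_m\times JG^q$ are affine, so it computes $R\Gamma(Y_m,\cO)$. Inversion is an automorphism of $\bO$ exchanging the two actions. The last statement is the standard contraction of the cochain complex of a regular representation.
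\end{proof}

\subsection{Borel-Weil-Bott at level zero}

Let $E$ be a $JG$-module that is free of finite rank over $A_0$, and let $\cE$ be the associated $LG$-equivariant vector bundle on $\Gr$. Let $JG$ act on $\bO\otimes E$ by right translations and through $E$. As above, $C^\bullet(JG,\cO(X_m)\otimes E)$ computes $H^\bullet(Y_m,\cE)$.

\begin{lemma}\label{trivialaction}
Put $T_m=H^q(Y_m,\cE)$, with the action of $JG$ by left translations. For every $m$ there is $m'$ such that $JG$ acts trivially on the image of $T_{m'}\to T_m$.
\end{lemma}

\begin{proof}
Since $T_m$ is finitely generated, it is killed by $\varphi^k\g_R$ for some $k$. For a root $\alpha$, consider the homomorphism $SL_2\to LG$ with
\[
e\mapsto e_\alpha\otimes\varphi^k,\qquad f\mapsto e_{-\alpha}\otimes\varphi^{-k}.
\]
Its upper Borel subgroup lands in $JG$, and its torus maps to $G$ by the coroot $\alpha^\vee$.

Let $Y'$ be the schematic image of $SL_2\times Y_m\to\Gr$. Then $H^q(Y',\cE)$ is a rational $SL_2$-module, so each of its vectors of positive weight is in the image of $e$. Restriction to $T_m$ commutes with $e$, and $e$ acts by zero on $T_m$. Restriction therefore kills all vectors of positive weight.

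Choose $m'$ so that $Y_{m'}$ contains $Y'$ for every root $\alpha$. A nonzero weight of the maximal torus of $G$ is positive on some coroot. So the image of $T_{m'}$ in $T_m$ has only the weight zero. This image is then killed by all $e_\alpha\otimes R$, and these generate $\g_R$. We conclude by Lemma \ref{jets}(3).
\end{proof}

\begin{prop}\label{bwb}
The inclusion of constants $C^\bullet(JG,E)\to C^\bullet(JG,\bO\otimes E)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $\mathbf D=C^\bullet\big(JG,C^\bullet(JG,\bO\otimes E)\big)$, where the outer copy of $JG$ acts by left translations. The map $C^\bullet(JG,E)\to\mathbf D$ is a quasi-isomorphism, by Corollary \ref{kempf} for left translations.

By Lemma \ref{trivialaction}, the cohomology towers of the inner complex are isomorphic to towers of trivial modules. By Lemma \ref{jets}(1), the projection of $\mathbf D$ onto its part of outer degree zero is then a quasi-isomorphism too. The composite of these two maps is the map in the statement.
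\end{proof}

\subsection{From jets to loops}

\begin{prop}\label{kunneth}
For $E$ as above, restriction to $JG$ followed by the cup product is a quasi-isomorphism
\[
C^\bullet(JG,E)\otimes C^\bullet(LG,\bU)\longrightarrow C^\bullet(JG,E\otimes\bU).
\]
In particular, restriction $C^\bullet(LG,\bU)\to C^\bullet(JG,\bU)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Regard $\mathbf W=\bO\otimes E\otimes\bU$ as functions $F$ on $LG$ with values in $E\otimes\bU$. Let $(h,g)\in JG\times LG$ act by
\[
((h,g)F)(x)=(h\otimes g)F(g^{-1}xh),
\]
and put $\mathbf D=C^\bullet(JG,C^\bullet(LG,\mathbf W))$. We use three chain maps.

Constant functions give $\iota:C^\bullet(JG,E)\otimes C^\bullet(LG,\bU)\to\mathbf D$. In $LG$-degree $q$ it is the map of Proposition \ref{bwb} tensored with $C^q(LG,\bU)$. So $\iota$ is a quasi-isomorphism.

For $w\in E\otimes\bU$ put $F_w(x)=(1\otimes x)w$. This function is $LG$-invariant, and $w\mapsto F_w$ is $JG$-equivariant. We obtain $\jmath:C^\bullet(JG,E\otimes\bU)\to\mathbf D$. The substitution $F(x)\mapsto(1\otimes x^{-1})F(x)$ is an automorphism of the tower $\mathbf W$. It turns the action of $LG$ into left translation on $\bO$ alone, and it turns $F_w$ into the constant $w$. So $\jmath$ is a quasi-isomorphism, by the last part of Corollary \ref{kempf}.

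Evaluation at $x=1$ is equivariant for the diagonal copy of $JG$ in $JG\times LG$. Composing it with the Alexander-Whitney map gives $\rho:\mathbf D\to C^\bullet(JG,E\otimes\bU)$. On a cochain $u$ of bidegree $(p,q)$,
\[
(\rho u)(h_1,\dots,h_{p+q})=\big((1,h_1\cdots h_p)\,u(h_1,\dots,h_p;h_{p+1},\dots,h_{p+q})\big)(1).
\]
We have $\rho\jmath=\mathrm{id}$, so $\rho$ is a quasi-isomorphism. Hence so is $\rho\iota$, which is the cup product. For the last assertion take $E=A_0$ and use Lemma \ref{jets}(1).
\end{proof}

\section{Fields on \texorpdfstring{$K$}{K}}

\subsection{Fields attached to the vacuum module}

Let $\V$ be the vacuum module of level $\kappa$ for the usual affine algebra, over $\C[\hbar]$. For $X\in\g$ write $X_k=X\otimes t^k$. A vector of conformal weight $w$ has PBW degree at most $w$. Its image in $\gr_w\V$ is a polynomial of degree $w$ in the $X_{-1}$, that is, a polynomial on $\g^*$. We call it the \emph{principal symbol} of the vector.

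The following fields were constructed in \cite[\S\S3--4]{C} for a fixed level. We need the level to vary, so we give a direct argument.

\begin{lemma}\label{fields}
There are continuous linear maps $K\to\Ut$, $f\mapsto b[f]$, depending $\C[\hbar]$-linearly on $b\in\V$, with the following properties.
\begin{enumerate}
\item $[X\otimes h,b[f]]=\sum_{k\geq0}\frac1{k!}(X_kb)[f\,\partial^kh]$ for $X\in\g$ and $h\in K$.
\item If $b$ has weight $w$ and $f\in\varphi^{Nw}R$, then $b[f]\in U_N$.
\item If $b$ has weight $w$ and principal symbol $p$, then $b[f]$ has order at most $w$, with symbol $x\mapsto\int fp(x)$ in that order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the fraction field of $A_0$. The $V_N$ and their graded pieces are free. Hence $\Ut\subset\Ut_Q$, and both the ideals $U_N$ and the order filtration are induced from $\Ut_Q$. The algebra $\Ut_Q$ contains commuting copies of the usual completed enveloping algebra, one for each $a_j$. Let $Y_j(b,z)$ be the vertex operator of $b$ in the $j$-th copy \cite[Chapter 3]{Fr}, and put
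\[
b[f]=\sum_j\Res_{z=a_j}Y_j(b,z)f(z)\,dz\ \in\Ut_Q .
\]

Part (1) is the usual commutator formula, and (3) is read off from the normally ordered expression of $Y_j(b,z)$. For (2), the residue against $(z-a_j)^k$ is a sum of normally ordered monomials $X^1_{m_1}\cdots X^r_{m_r}$ with $r\leq w$ and $\sum m_s=k+1-w$. If $k\geq Nw$, some $m_s$ is at least $N$. Only nonnegative modes stand to its right, so the monomial lies in $U_N$.

It remains to show that $b[f]\in\Ut$ for $f\in K$. For the vacuum vector, $b[f]=\int f$. Let $u_\mu$ be a topological basis of $R$ and $u^\mu$ the dual basis of $K^-$, and put $\partial^{(k)}=(-\partial)^k/k!$. We claim that
\begin{equation}\label{recursion}
(X_{-k-1}b)[f]=\sum_\mu(X\otimes\partial^{(k)}u^\mu)\,b[u_\mu f]+\sum_\mu b[u^\mu f]\,(X\otimes\partial^{(k)}u_\mu).
\end{equation}
Both sums are finite modulo $U_N$, so the claim finishes the proof by induction on the weight.

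The sums do not depend on the basis. Over $Q$ we may therefore take for $u_\mu$ the functions equal to $(t-a_j)^r$ near $a_j$ and to zero near the other points. The dual basis consists of the rational functions $(t-a_j)^{-r-1}$. The terms in which $X$ and $b$ sit at the same point give the usual normally ordered product there. Now let $X$ sit at $a_i$, with variable $z$, and $b$ at $a_j\neq a_i$, with variable $w$. These operators commute, and the two sums pair them with the kernels $\partial_z^{(k)}(z-w)^{-1}$ and $\partial_z^{(k)}(w-z)^{-1}$. So these terms cancel.
\end{proof}

\subsection{Central elements and their cocycles}

By the Drinfeld-Sokolov normal form, a $B$-point of $\Op$ is a tuple $(v_1,\dots,v_\ell)\in B(K)^\ell$; see \cite[\S6]{C}. For $f\in K$ let $v_i(f)$ be the function $\int v_if$ on $\Op$.

We use the Feigin-Frenkel theorem \cite{FF}, \cite{Fr} in the following form. The center of $\V/\hbar\V$ is the algebra of functions on $^L\g$-Opers over the formal disk. The vectors $S_i$ corresponding to the functions $v_i(t^{-1})$ have weight $d_i$, and their principal symbols freely generate $\C[\g^*]^G$. From now on the $P_i$ are these symbols.

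Lift $S_i$ to $\V=\C[\hbar]\otimes U(t^{-1}\g[t^{-1}])$ as a vector independent of $\hbar$.

\begin{lemma}\label{lifts}
Let $f\in K$.
\begin{enumerate}
\item There is a unique $c_i(f)\in C^1(LG,\Ut)$ with $\delta S_i[f]=\hbar\,c_i(f)$.
\item If $f\in\varphi^{N(d_i-1)}R$, the image of $S_i[f]$ in $V_N$ is $JG$-invariant. If $f\in\varphi^{Nd_i}R$, it is zero.
\item $S_i[f]$ has order at most $d_i$ and symbol $P_i(f)$. The restriction of $c_i(f)$ to $JG$ has order at most $d_i-1$, and its symbol is a cocycle whose image under $\D$ is $P_i'(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $X_0$ does not involve the level, so $X_0S_i=0$. For $k\geq1$ we have $X_kS_i=\hbar\,b_k(X)$, with $b_k(X)$ of weight $d_i-k$. The only terms of $b_1(X)$ of PBW degree $d_i-1$ come from contracting $X_1$ with one factor of the top term of $S_i$. So the principal symbol of $b_1(X)$ is the derivative of $P_i$ along $\kappa_0(X,\cdot)$. By Lemma \ref{fields}(1),
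\begin{equation}\label{commutator}
[X\otimes h,S_i[f]]=\hbar\sum_{k\geq1}\frac1{k!}\,b_k(X)[f\,\partial^kh].
\end{equation}

(1) Modulo $\hbar$, the element $S_i[f]$ is central, hence $JG$-invariant by Lemma \ref{jets}(3). Its orbit map on $LG$ is then invariant under right translation by $JG$. By Corollary \ref{kempf} it is constant. So $\delta S_i[f]$ vanishes modulo $\hbar$. We can divide by $\hbar$, uniquely, because the modules $\cO(X_m)\otimes V_N$ are flat.

(2) For $h\in R$ the right side of \eqref{commutator} lies in $U_N$, by Lemma \ref{fields}(2). Now apply Lemma \ref{jets}(3). The second assertion is Lemma \ref{fields}(2) itself.

(3) The first assertion is Lemma \ref{fields}(3). Since $P_i(f)$ is $JG$-invariant, $\delta S_i[f]$ has order at most $d_i-1$ on $JG$. The same then holds for $c_i(f)$, because $\gr V_N$ is free. Finally $\D c_i(f)$ is the sum in \eqref{commutator}. Only the term $k=1$ contributes in order $d_i-1$, and its symbol is $P_i'(f)(X\otimes h)$.
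\end{proof}

\section{Algebraic description of the derived center}

\subsection{Construction of the map}

For $\nu=(i,j,k)$, with $1\leq i\leq\ell$, $0\leq j<n$ and $k\in\Z$, put
\[
x_\nu=v_i(t^j\varphi^k),\qquad S_\nu=S_i[t^j\varphi^k],\qquad c_\nu=c_i(t^j\varphi^k).
\]
Let $\Omega_{\mathrm{pol}}=A_0[x_\nu,dx_\nu]$ be the polynomial de Rham algebra. Consider the differential ideal
\[
I_N=\big(x_\nu: k\geq Nd_i\big)+\big(dx_\nu:k\geq N(d_i-1)\big),
\]
and put $\Omega_N=\Omega_{\mathrm{pol}}/I_N$ and $\bOm=\{\Omega_N\}_N$, with the differential $\hbar d$.

The Opers with $v_i\in\varphi^{-Nd_i}B(R)$ form a closed subscheme of $\Op$. Its de Rham algebra is the quotient of $\Omega_{\mathrm{pol}}$ by the $x_\nu$ and $dx_\nu$ with $k\geq Nd_i$. Since $d_i\leq2(d_i-1)$, this ideal lies between $I_{2N}$ and $I_N$. Hence $\varprojlim\Omega_N=\Omega^\bullet$.

\begin{defi}
The \emph{slope} of $\nu$ is $k/(d_i-1)$. Fix a total order on the indices in which the slope is nondecreasing. For $r\geq0$ put
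\[
\Phi(x_\nu^r)=S_\nu^r,\qquad
\Phi(x_\nu^r\,dx_\nu)=\frac1{r+1}\sum_{p+p'=r}S_\nu^p\cup c_\nu\cup S_\nu^{p'} .
\]
A monomial of $\Omega_{\mathrm{pol}}$ is, up to sign, a product $\omega_{\nu_1}\cdots\omega_{\nu_s}$ of such factors with $\nu_1<\dots<\nu_s$. Its image under $\Phi$ is $\Phi(\omega_{\nu_1})\cup\dots\cup\Phi(\omega_{\nu_s})$.
\end{defi}

By the Leibniz rule,
\begin{equation}\label{leibniz}
\delta(S_\nu^{r+1})=\hbar(r+1)\,\Phi(x_\nu^r\,dx_\nu).
\end{equation}
Cochains have no $\hbar$-torsion, so $\Phi(x_\nu^r\,dx_\nu)$ is closed. Thus $\delta\Phi=\Phi\circ\hbar d$ in each variable, and therefore on all of $\Omega_{\mathrm{pol}}$.

\begin{prop}\label{continuity}
The map $\Phi$ induces a morphism of complexes of towers $\bOm\to C^\bullet(LG,\bU)$. For every $N$ it also induces a chain map $\Phi_N:\Omega_N\to C^\bullet(JG,V_N)$.
\end{prop}

\begin{proof}
Let $\omega$ be a monomial of form degree $q$. By \eqref{leibniz}, $\hbar^q\Phi(\omega)$ is a rational multiple of an ordered cup product of factors $S_\nu^r$ and $\delta(S_\nu^r)$, with $r\geq1$. By flatness it suffices to prove the required vanishing for this product.

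Fix $m$ and $N$. Choose $c$ such that the points of $X_m$ map $U_{M+c}$ into $U_M$ for all $M$. Suppose $\omega\in I_{2(N+qc)}$. The last index $\nu$ of $\omega$ has slope at least $2(N+qc)$, so $k\geq(N+qc)d_i$ and $S_\nu\in U_{N+qc}$. On $X_m^q$ the product is a sum of terms that end with a translate of $S_\nu$ by at most $q$ points of $X_m$. Hence it takes values in the left ideal $U_N$. This proves the first assertion.

For the second, consider $\mathcal N=\{u\in\Ut_B:U_Nu\subset U_N\}$ for an $A_0$-algebra $B$. It is a $JG(B)$-stable subalgebra, in which $U_N$ is a two-sided ideal. Let $\nu$ have slope at least $N$. By Lemma \ref{lifts}(2), $S_\nu$ is $JG$-invariant modulo $U_N$. So $S_\nu\in\mathcal N$, and $\delta(S_\nu^r)$ takes values in $U_N$ on $JG$. If $k\geq Nd_i$, then $S_\nu$ itself lies in $U_N$.

Now let $\omega\in I_N$. By these remarks, one factor of the product has slope at least $N$ and takes values in $U_N$. By the choice of the order, all the factors to its right take values in $\mathcal N$. So the product takes values in $U_N$.
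\end{proof}

\subsection{Cohomology of the loop group}

\begin{prop}\label{finitelevel}
For every $N\geq1$, the map $\Phi_N:(\Omega_N,\hbar d)\to C^\bullet(JG,V_N)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter $\Omega_N$ by giving $x_\nu$ degree $d_i$ and $dx_\nu$ degree $d_i-1$. Filter the target by order. Both filtrations are exhaustive and bounded below, and $\Phi_N$ preserves them by Lemma \ref{lifts}(3). The differential of $\gr\Omega_N$ is zero. So it suffices to show that
\[
\gr\Phi_N:(\Omega_N,0)\to C^\bullet\big(JG,\Sym(\g_K/\varphi^N\g_R)\big)
\]
is a quasi-isomorphism. Both sides are flat, so by Lemma \ref{towers}(1) we may replace $A_0$ by a residue field.

Over a field, identify the cohomology of the target with relative Lie algebra cohomology by \eqref{vanest}. This is a graded commutative algebra. By Lemma \ref{lifts}(3), the map induced by $\gr\Phi_N$ is the algebra homomorphism
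\[
x_\nu\mapsto P_i(t^j\varphi^k),\qquad dx_\nu\mapsto P_i'(t^j\varphi^k).
\]
Multiplication by $\varphi^N$ is a $JG$-equivariant isomorphism $\varphi^{-N}\g_R^*\to\g_R^*$. By \eqref{cocycles} and homogeneity, it turns $P_i(f)$ into $P_i(\varphi^{-Nd_i}f)$ and $P_i'(f)$ into $P_i'(\varphi^{-N(d_i-1)}f)$.

The variables $x_\nu$ surviving in $\Omega_N$ are those with $k<Nd_i$, and the $dx_\nu$ are those with $k<N(d_i-1)$. So for each $i$ they go to the classes $P_i(f)$ and $P_i'(f)$, with $f$ running through a basis of $K/R$ in each case. Here $R$ is a product of power series rings in one variable. By Theorem \ref{fgt} and the K\"unneth formula, these classes freely generate the cohomology.
\end{proof}

\begin{thm}\label{group}
The map $\Phi:\bOm\to C^\bullet(LG,\bU)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Its composite with restriction to $JG$ is $\{\Phi_N\}_N$. Apply Propositions \ref{kunneth} and \ref{finitelevel}.
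\end{proof}

\subsection{Cohomology of the loop algebra}\label{loopalgebra}

Give $\bOm$ the trivial action of $\g_K$, and define the chain map
\[
\Psi:C^\bullet(\g_K,\bOm)=C^\bullet(\g_K,A_0)\otimes\bOm\to C^\bullet(\g_K,\bU),\qquad
\alpha\otimes\omega\mapsto\alpha\wedge\D\Phi(\omega).
\]
Let $E$ be a $JG$-module, free of finite rank. The same formula defines
\[
\Psi_E:C^\bullet(\g_R,E)\otimes\bOm\to C^\bullet(\g_R,E\otimes\bU).
\]

\begin{lemma}\label{twisted}
The map $\Psi_E$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Since $\D$ respects cup products, the following square commutes:
\[
\begin{array}{ccc}
C^\bullet(\g_R,A_0)\otimes C^\bullet(JG,E)\otimes\bOm&\longrightarrow&C^\bullet(\g_R,A_0)\otimes C^\bullet(JG,E\otimes\bU)\\[1mm]
\downarrow&&\downarrow\\[1mm]
C^\bullet(\g_R,E)\otimes\bOm&\xrightarrow{\ \Psi_E\ }&C^\bullet(\g_R,E\otimes\bU).
\end{array}
\]
The top arrow is $\Phi$ followed by the map of Proposition \ref{kunneth}. It is a quasi-isomorphism by that proposition and Theorem \ref{group}. The vertical arrows are quasi-isomorphisms by Lemma \ref{jets}(2).
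\end{proof}

\begin{thm}\label{algebra}
The map $\Psi$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Give $C^\bullet(\g_K,\bM)$ the Hochschild-Serre filtration for the subalgebra $\g_R$. Its $p$-th step is generated by the products of $p$ linear forms vanishing on $\g_R$. The filtration is finite in each degree, and
\[
\gr^pC^\bullet(\g_K,\bM)=\big\{C^{\bullet-p}(\g_R,E_{p,m}\otimes\bM)\big\}_m,\qquad
E_{p,m}=\Lambda^p(\varphi^{-m}\g_R/\g_R)^\vee .
\]
Each $E_{p,m}$ is a $JG$-module, free of finite rank.

The map $\Psi$ preserves the filtrations, and on $\gr^p$ it is given by the maps $\Psi_{E_{p,m}}$. Their cones form an inverse system indexed by $(m,N)$. By Lemma \ref{twisted} its cohomology is a zero tower in $N$ for each fixed $m$. Hence it is a zero tower in $(m,N)$. So $\gr\Psi$ is a quasi-isomorphism, and therefore $\Psi$ is one.
\end{proof}

\subsection{Arbitrary base rings}

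\begin{proof}[Proof of Theorem \ref{main}]
The elements $a_j,\hbar\in A$ define a homomorphism $A_0\to A$. The complexes in Theorems \ref{group} and \ref{algebra} consist of strict flat towers. Tensoring them with $A$ gives the corresponding towers over $A$. By Lemma \ref{towers}(2) the maps remain quasi-isomorphisms, and by Lemma \ref{towers}(3) so do their limits.
\end{proof}

In the same way, Proposition \ref{finitelevel} holds over any $A$.

\section{Identification with the algebra of forms on the space of Opers}

\subsection{The critical level}

Let $A$ be arbitrary and $\hbar=0$. Then $\Phi$ identifies $\bOm^q$ with the $q$-th cohomology tower of $C^\bullet(LG,\bU)$. The limit of this tower is $H^q(LG,\Ut)$, which we give the limit topology.

The elements $S_i[f]$ are now central. So in degree zero $\Phi$ is the continuous algebra homomorphism $v_i(f)\mapsto S_i[f]$. By \eqref{recursion} our fields are the normally ordered products of \cite{C}, so this is the map of Theorem \ref{known}.

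\begin{thm}\label{multiplicative}
The isomorphism $\Omega^\bullet\to H^\bullet(LG,\Ut)$ induced by $\Phi$ is multiplicative and takes $d$ to $\beta$. It is determined by these properties, continuity, and its degree zero part. It is $\Der K$-equivariant.
\end{thm}

\begin{proof}
The chain map $\Phi$ is also defined over $A[\epsilon]/(\epsilon^2)$ with $\hbar=\epsilon$. It therefore intertwines the connecting homomorphisms. That of $(\Omega^\bullet,\epsilon d)$ is $d$, so $d$ goes to $\beta$, and in particular $\beta^2=0$. Moreover $\beta$ is a derivation, since it comes from a square zero extension of differential graded algebras.

Each $S_\nu$ is central and invariant, so it commutes with all cochains. Applying $\beta$ to the identity $S_\nu\,\beta S_\mu=\beta S_\mu\,S_\nu$ gives
\[
\beta S_\nu\cup\beta S_\mu=-\beta S_\mu\cup\beta S_\nu .
\]
Since $\beta S_\nu=[c_\nu]$, the map is multiplicative on $\Omega_{\mathrm{pol}}$.

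For general forms it suffices to check multiplicativity in each $H^\bullet(JG,V_N)=\Omega_N$. For cochains $u$ and $v$ of $JG$, the image of $u\cup v$ modulo $U_N$ depends only on $u$ and on $v$ modulo $U_N$. For fixed $v$, the cochain $(h_1\cdots h_p)v(h_{p+1},\dots)$ modulo $U_N$ involves finitely many vectors of $V_N$. These are killed, under left multiplication, by some $U_{N'}$ with $N'\geq N$. So the image of $u\cup v$ depends only on $u$ modulo $U_{N'}$. By Proposition \ref{continuity} we may therefore replace both forms by polynomial ones.

Uniqueness holds because $\Omega^\bullet$ is topologically generated by functions and their differentials.

For $\tau\in\Der K$, the automorphism $1+\epsilon'\tau$ of $K[\epsilon']/(\epsilon'^2)$ preserves residues of one-forms. So it acts on $LG$ and on $\Ut$ at every level. Hence $\tau$ acts on $H^\bullet(LG,\Ut)$ by a continuous derivation commuting with $\beta$. It is thus enough to check equivariance on the functions $v_i(f)$. By linearity and continuity we may take $\tau$ and $f$ defined over $\C[a_1,\dots,a_n]$. This ring embeds in $\C[[a_1,\dots,a_n]]$, where Theorem \ref{known} applies.
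\end{proof}

\subsection{Low degrees and other levels}

\begin{proof}[Proof of Corollary \ref{consequences}]
(1) The center is $H^0(\g_K,\Ut)$, which $\Psi$ identifies with $H^0(\Omega^\bullet,\hbar d)$.

(2) Contract with the Euler field of the coordinates $x_\nu$ and divide by the polynomial degree. This gives a continuous homotopy equivalence between $(\Omega^\bullet,d)$ and $A$. For $\hbar$ invertible, dividing the homotopy by $\hbar$ gives one for $(\Omega^\bullet,\hbar d)$.

(3) A continuous derivation of $\Ut$ restricts to a $1$-cocycle of $\g_K$. Conversely, a continuous $1$-cocycle extends to a derivation $\theta:U'\to\Ut$. It is continuous, because $\theta(u\xi)=\theta(u)\xi+u\theta(\xi)$ for $\xi\in\varphi^M\g_R$, and so it extends to $\Ut$. Inner derivations correspond to coboundaries. The module in question is therefore $H^1(\g_K,\Ut)$. Since $\g_K$ is perfect, it has no nonzero $1$-cocycle with trivial coefficients. So $\Psi$ identifies this module with $H^1(\Omega^\bullet,\hbar d)$.

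(4) We may assume $a_1=0$. The homology of $t\g[t]$ is finite dimensional in each degree \cite{GL}. Hence each $H^q(\g_R,E_{p,m})$ is finite dimensional and equals $H^q(\g[t],E_{p,m})$.

The Hochschild-Serre filtration now gives two facts. The cohomology towers of $C^\bullet(\g_K,\C)$ are isomorphic to towers of finite dimensional spaces. Also, restriction is an isomorphism $H^\bullet(\g_K,\C)\to H^\bullet(\g[t,t^{-1}],\C)$. The latter algebra is the cohomology of the free loop space of $G$ \cite{Le,Te}, which is $T^\bullet$.

As $T^\bullet$ is finite dimensional in each degree, a choice of cocycles gives a quasi-isomorphism from $(T^\bullet,0)$ to the complex of towers $C^\bullet(\g_K,\C)$. Tensor it with $\bOm$, compose with $\Psi$ and take the limit. The resulting isomorphism is the cup product of $T^\bullet$ with the image of $H^\bullet(LG,\Ut)$ under $\D$. It is multiplicative by Theorem \ref{multiplicative}.
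\end{proof}

\section{Factorization properties}

In this section $\hbar=0$.

\subsection{Factorization maps}

There are three kinds of natural maps on $H^\bullet(LG,\Ut)$.
\begin{itemize}
\item A homomorphism $A\to A'$ induces a base change map.
\item If two of the $a_j$ are equal, omitting one of them does not change $R$, $K$, $\int$, $LG$ or $\Ut$.
\item Suppose that the points are split into two sets, with all differences between the two sets invertible. Then $K=K_1\times K_2$, $LG=LG_1\times LG_2$ and $\Op=\Op_1\times\Op_2$. The homomorphisms $\Ut_s\to\Ut$ and $LG\to LG_s$ induce maps $H^\bullet(LG_s,\Ut_s)\to H^\bullet(LG,\Ut)$ for $s=1,2$.
\end{itemize}

\begin{thm}\label{factorization}
Under the isomorphism of Theorem \ref{multiplicative}, these maps correspond to base change of forms, to the identity, and to pullback along $\Op\to\Op_s$. In particular, in the third case
\[
H^\bullet(LG_1,\Ut_1)\,\hat\otimes_A\,H^\bullet(LG_2,\Ut_2)\simeq H^\bullet(LG,\Ut).
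\]
\end{thm}

\begin{proof}
All three maps are continuous and multiplicative. They are defined at every level, so they commute with $\beta$. It therefore suffices to compare them on the elements $S_i[f]$.

The first two cases follow from \eqref{recursion}, which only involves $K=R\oplus K^-$, $\partial$ and $\int$. In the third we need $S_i[(f_1,f_2)]=S_i[f_1]+S_i[f_2]$. This can be checked over the universal ring with the relevant differences inverted, and hence over its fraction field. There it is the definition of $b[f]$.
\end{proof}

Together with Theorem \ref{multiplicative}, this proves Theorem \ref{critical}.

\subsection{Smooth curves}

Let $C$ be a smooth complex curve and $I$ a finite set. The formal neighborhood of the universal divisor in $C\times C^I$ defines $LG$ and $\Ut$ over $C^I$, without any choice of coordinate. Let $\mathcal H_I^\bullet$ be the sheaf on $C^I$ associated with $H^\bullet(LG,\Ut)$. The main theorem of \cite{CM} identifies the center of $\Ut$, canonically and compatibly with factorization, with the sheaf of functions on the space $\Op_{C^I}$ of $^L\g$-Opers on the pointed formal neighborhood.

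\begin{corollary}\label{curve}
There are canonical isomorphisms $\mathcal H_I^\bullet\simeq\Omega^\bullet(\Op_{C^I}/C^I)$, extending those of \cite{CM} and compatible with factorization. In particular the $\mathcal H_I^\bullet$ form a complete topological factorization algebra.
\end{corollary}

\begin{proof}
Given a point of $C^I$, choose a function $t$ which is \'etale at the corresponding points of $C$ and separates the distinct ones. Over a small affine neighborhood $\Spec A$, it identifies the formal neighborhood of the divisor with the one defined by $\varphi$.

By Theorem \ref{multiplicative}, the assignment $z_0\,dz_1\cdots dz_q\mapsto z_0\,\beta z_1\cup\dots\cup\beta z_q$ is then an isomorphism from the completed de Rham algebra of the center onto $H^\bullet(LG,\Ut)$. This formula does not involve $t$. So the local isomorphisms glue, and they commute with the factorization maps. It remains to compose with the isomorphism of \cite{CM}.
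\end{proof}

\end{document}
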